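\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{openproblem}{Open problem}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\title[The Laugesen--Siudeja conjecture revisited]
{On Ji's Solution of the Laugesen--Siudeja Conjecture:
Elementary Proofs at Both Endpoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short, self-contained proofs of two theorems of Ji on the
quantity $\lambda_1A^3/I$, formed from the first Dirichlet eigenvalue,
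the area, and the moment of inertia of a convex planar domain. To show
that it exceeds $12\pi^2$ on Ji's trapezoid, we fit two copies of half
the trapezoid into a rectangle and apply the Cauchy--Schwarz inequality
to a Fourier series. This recovers Ji's bound $\lambda_1>77/20$ by a
calculation that can be done by hand. The sharp inequality
$\lambda_1A^3/I>9\pi^2/2$ follows from Wirtinger's inequality on chords
and a one-dimensional variance estimate, without the random-triangle
inequality.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\mathcal C$ denote the family of nonempty bounded convex open sets
in $\R^2$. A set $\Omega\in\mathcal C$ has area $A$, centroid $c$,
moment of inertia $I$, and first Dirichlet eigenvalue $\lambda_1$, where
\[
 I=\int_\Omega|z-c|^2\dd z,\qquad
 \lambda_1=\inf_{0\ne u\in C_c^\infty(\Omega)}
 \frac{\int_\Omega|\nabla u|^2}{\int_\Omega u^2}.
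\]
We study the combination
\[
 Q(\Omega)=\lambda_1\frac{A^3}{I},
\]
which depends only on the shape of $\Omega$.

That $Q$ stays between two positive constants on $\mathcal C$ goes back
to P\'olya and Szeg\H{o}~\cite{PSzego}. Its largest value on triangles
and on parallelograms is $12\pi^2$, and Laugesen and
Siudeja~\cite{LS} extended these extremal results to sums of
eigenvalues. They also proposed the best constants for all convex
domains.

\begin{conjecture}[Laugesen--Siudeja, {\cite[Conjecture~4.1]{LS}}]
If $\Omega\in\mathcal C$, then $\frac92\pi^2<Q(\Omega)\leq12\pi^2$.
\end{conjecture}

Ji~\cite{Ji} recently proved the left inequality and disproved the
right one. The counterexample is certified by Temple's inequality.
The certificate uses a trial function with twelve fitted coefficients,
exact moments involving integers of more than twenty digits, and the
Hong--Krahn--Szeg\H{o} bound for the second eigenvalue. The proof of
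the left inequality rests on the theorem of Campi, Colesanti, and
Gronchi~\cite{CCG} that triangles maximize the normalized second moment
of the area of a random triangle. The planar case of Ji's
higher-dimensional extension~\cite{JiHigher} uses the same theorem.

We prove Ji's two main theorems, with the same domain and the same
constants, using none of these tools. The first is the counterexample.

\begin{theorem}[{Ji \cite[Theorem~1.1]{Ji}}]\label{thm:main}
The trapezoid
\begin{equation}\label{eq:domain}
 \Omega=\left\{(x,y):\ |y|<\frac75,\quad |x|<1+\frac{5y}{14}\right\}
\end{equation}
satisfies
\begin{equation}\label{eq:mainbounds}
 \lambda_1(\Omega)>\frac{77}{20}>\frac{19177}{5000}
 >\frac{457\pi^2}{1176}=\frac{12\pi^2I}{A^3}.
\end{equation}
In particular, $Q(\Omega)>12\pi^2$.
\end{theorem}

The second determines the lower endpoint.

\begin{theorem}[{Ji \cite[Theorem~1.2]{Ji}}]\label{thm:lower}
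We have $Q(\Omega)>\frac92\pi^2$ for all $\Omega\in\mathcal C$, and
$Q$ tends to $\frac92\pi^2$ along acute isosceles triangles whose apex
angle tends to zero. Hence $\frac92\pi^2$ is the infimum of $Q$ on
$\mathcal C$, and no domain attains it.
\end{theorem}

\subsection{Proof strategy}

The right half of the trapezoid and its image under a half-turn fill a
rectangle. We extend a test function from the first piece to the
second by odd symmetry. The extension has only one Fourier mode with
eigenvalue below $77/20$. It also vanishes on the seam between the two
pieces, which forces the other modes to be present. One linear relation
among the Fourier coefficients captures enough of this effect.

Retaining finitely many constraints to bound an eigenvalue from below
is Weinstein's method of intermediate problems~\cite{WS}. We need its
simplest case, which is the Cauchy--Schwarz inequality. Comparing
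eigenvalues by assembling congruent copies of a domain goes back at
least to P\'olya~\cite{Polya}; Chen and Mao~\cite{CM} do this with
rotated trapezoids for a mixed boundary problem.

For the lower bound, we use the lengths of chords where Ji uses the
widths of an enclosing rectangle. Wirtinger's inequality bounds the
energy in the $y$ direction in terms of the vertical chords, as in
Hersch's method of one-dimensional auxiliary problems~\cite{Hersch}.
The same chords bound the variance in the $x$ direction. Exchanging
$x$ and $y$ and adding gives the theorem. The variance estimate is a
planar form of Fradelizi's inequality for maximal
sections~\cite{Fradelizi}. We prove it in a few lines by the quantile
method of Bobkov and Chistyakov~\cite{Bobkov,BC}.

All decimals below are exact, and the only numerical input is
$9.8696<\pi^2<9.86961$.

\section{The trapezoid and its extension to a square}\label{sec:geometry}

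In Sections~\ref{sec:geometry}--\ref{sec:counterexample}, $\Omega$ is
the domain \eqref{eq:domain} and $\Omega_+=\Omega\cap\{x>0\}$.

\begin{lemma}\label{lem:geometry}
For this domain, $I/A^3=457/14112$.
\end{lemma}
\begin{proof}
With $h=7/5$, the chord at height $y$ is $|x|<1+y/(2h)$. So
$A=4h=28/5$, and the averages of $x,\ x^2,\ y,\ y^2$ over $\Omega$ are
$0,\ 5/12,\ h/6,\ h^2/3$. Therefore $I/A=5/12+11h^2/36=457/450$.
Now divide by $A^2=784/25$.
\end{proof}

We rescale the rectangle $(0,2)\times(-7/5,7/5)$, which contains
$\Omega_+$, to a square. Put
\[
 S=(0,\pi)^2,\qquad p(t)=\frac\pi4+\frac t2,\qquad \gamma=\frac{25}{49}.
\]

\begin{lemma}\label{lem:extension}
For each $u\in C_c^\infty(\Omega)$ there is $U\in C^\infty(\overline S)$
such that
\begin{equation}\label{eq:conditions}
 U(s,0)=U(s,\pi)=0,\qquad U(\pi-s,\pi-t)=-U(s,t),\qquad U(p(t),t)=0
\end{equation}
for $0\leq s,t\leq\pi$ and, with $\kappa=14/(5\pi^2)$,
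\begin{equation}\label{eq:transfer}
 \int_{\Omega_+}u^2=\kappa\int_SU^2,\qquad
 \int_{\Omega_+}|\nabla u|^2
 =\frac{\pi^2}{4}\,\kappa\int_S\bigl(U_s^2+\gamma U_t^2\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Extend $u$ by zero, and define on $\overline S$
\[
 v(s,t)=u\left(\frac{2s}{\pi},\ \frac75\Bigl(\frac{2t}{\pi}-1\Bigr)\right),
 \qquad U(s,t)=v(s,t)-v(\pi-s,\pi-t).
\]
In these coordinates $\Omega_+$ is the part of $S$ where $s<p(t)$.
Thus $v$ vanishes for $s\geq p(t)$ and for $t=0,\pi$. Since
$p(\pi-t)=\pi-p(t)$, the second term of $U$ vanishes for $s\leq p(t)$.
This gives \eqref{eq:conditions}, and shows that each integral of $U$
in \eqref{eq:transfer} is twice the corresponding integral of $v$.
Finally, $\dd x\dd y=2\kappa\dd s\dd t$ and
$|\nabla u|^2=\frac{\pi^2}{4}(v_s^2+\gamma v_t^2)$.
\end{proof}

\section{The Fourier coefficients along the seam}\label{sec:coefficients}

Let $e_0=1$ and $e_m(s)=\sqrt2\cos ms$ for $m\geq1$. The products
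$e_m(s)\sin nt$, with $m\geq0$ and $n\geq1$, form an orthogonal basis
of $L^2(S)$, and each has squared norm $\pi^2/2$. We test them against
$\sin2t$ on the seam $s=p(t)$, setting
\[
 c_{mn}=\frac2\pi\int_0^\pi e_m(p(t))\sin nt\,\sin2t\dd t.
\]

\begin{lemma}\label{lem:coefficients}
We have $c_{02}=1$ and $c_{0n}=0$ for $n\ne2$. In addition,
\[
 c_{mn}^2\leq2,\qquad c_{11}^2>0.15,\qquad
 \sum_{m,n\geq1}\frac{c_{mn}^2}{m^2}<1.
\]
\end{lemma}
\begin{proof}
For fixed $m$, the $c_{mn}$ are the sine coefficients of
$e_m(p(t))\sin2t$. This settles the case $m=0$, and Parseval's identity
gives
\begin{equation}\label{eq:parseval}
 \sum_{n\geq1}c_{mn}^2=\frac2\pi\int_0^\pi e_m(p(t))^2\sin^22t\dd t\leq2.
\end{equation}
Next, $e_1(p(t))=\cos(t/2)-\sin(t/2)$. The substitution $t\mapsto\pi-t$
shows that these two terms contribute equally to $c_{11}$, so
\[
 c_{11}=\frac2\pi\int_0^\pi\cos\frac t2\,(\cos t-\cos3t)\dd t
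 =\frac2\pi\left(\frac23-\frac2{35}\right)=\frac{128}{105\pi}.
\]
Its square exceeds $0.15$ because $\pi^2<9.9$.

For $0\leq s\leq\pi$ we have the classical series
\[
 \sum_{m\geq1}\frac{e_m(s)^2}{m^2}=\sum_{m\geq1}\frac{1+\cos2ms}{m^2}
 =\frac{\pi^2}{12}+\Bigl(s-\frac\pi2\Bigr)^2.
\]
Combining it with \eqref{eq:parseval}, and again using $\pi^2<9.9$,
we find
\[
 \sum_{m,n\geq1}\frac{c_{mn}^2}{m^2}
 =\frac{\pi^2}{12}
  +\frac1{2\pi}\int_0^\pi\Bigl(t-\frac\pi2\Bigr)^2\sin^22t\dd t
 =\frac{5\pi^2}{48}-\frac1{32}<1.\qedhere
\]
\end{proof}

\section{Proof of the counterexample}\label{sec:counterexample}

\begin{proposition}\label{prop:square}
Let $\mu=1.5604$. If $U\in C^\infty(\overline S)$ satisfies
\eqref{eq:conditions}, then
\[
 \int_S\bigl(U_s^2+\gamma U_t^2\bigr)\geq\mu\int_SU^2.
\]
\end{proposition}
\begin{proof}
Write $U=\sum a_{mn}e_m(s)\sin nt$. The three conditions in
\eqref{eq:conditions} are used in turn. By the first condition and
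Parseval's identity,
\begin{equation}\label{eq:energy}
 \int_S\bigl(U_s^2+\gamma U_t^2-\mu U^2\bigr)
 =\frac{\pi^2}{2}\sum_{m,n}d_{mn}a_{mn}^2,
 \qquad d_{mn}=m^2+\gamma n^2-\mu.
\end{equation}
(A cosine expansion needs no boundary condition at $s=0,\pi$.) By the
second, $a_{mn}=0$ unless $m+n$ is even. Multiplying the third by
$\sin2t$ and integrating gives
\begin{equation}\label{eq:constraint}
 \sum_m\sum_nc_{mn}a_{mn}=0.
\end{equation}
Here we may integrate term by term, since the cosine series of $U$ in
$s$ converges uniformly on $\overline S$, and for each $m$ the sine
series in $t$ converges in $L^2$.

Let $\sum'$ denote summation over the pairs $(m,n)\ne(1,1)$ with $m+n$
even. For these pairs either $n\geq2$, or $n=1$ and $m=3,5,\ldots$.
Since $0.5102<\gamma<0.5103$, we have
\[
 -0.0502<d_{11}<0,\qquad
 d_{mn}>m^2+0.48\quad(n\geq2),\qquad
 d_{m1}>m^2-\frac98.
\]
In particular, $d_{mn}>0$ for every pair in $\sum'$. For $m\geq3$ we
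have $m^2-\frac98\geq\frac78m^2$, and hence
$1/d_{m1}<m^{-2}+\frac97m^{-4}$. Lemma~\ref{lem:coefficients} now yields
\begin{align*}
 \sideset{}{'}\sum\frac{c_{mn}^2}{d_{mn}}
 &\leq\frac1{0.48}
 +\Biggl(\,\sum_{m,n\geq1}\frac{c_{mn}^2}{m^2}-c_{11}^2\Biggr)
 +\frac97\sum_{m=3,5,\ldots}\frac2{m^4}\\
 &<2.09+0.85+0.04=2.98,
\end{align*}
where we used $\sum_{m=3,5,\ldots}m^{-4}=\pi^4/96-1<0.015$.
By \eqref{eq:constraint} and the Cauchy--Schwarz inequality,
\[
 0.15\,a_{11}^2\leq(c_{11}a_{11})^2
 =\Bigl(\sideset{}{'}\sum c_{mn}a_{mn}\Bigr)^2
 \leq2.98\sideset{}{'}\sum d_{mn}a_{mn}^2.
\]
As $0.15/2.98>0.0502>-d_{11}$, the sum in \eqref{eq:energy} is
nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:extension} and Proposition~\ref{prop:square} give
\[
 \int_{\Omega_+}|\nabla u|^2\geq\frac{\pi^2\mu}{4}\int_{\Omega_+}u^2
 \qquad\text{for all }u\in C_c^\infty(\Omega).
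\]
Applying this to $u(-x,y)$ gives the same inequality on the left half
of $\Omega$. Adding the two, we obtain
\[
 \lambda_1(\Omega)\geq\frac{\pi^2\mu}{4}=0.3901\,\pi^2>3.85=\frac{77}{20}.
\]
On the other hand, Lemma~\ref{lem:geometry} gives
\[
 \frac{12\pi^2I}{A^3}=\frac{457\pi^2}{1176}
 <\frac{4510.42}{1176}<3.8354=\frac{19177}{5000}.\qedhere
\]
\end{proof}

\section{The lower bound for convex planar domains}\label{sec:lower}

The chord lengths of a convex domain form a concave function. The next
lemma compares each value of such a function with its variance.

\begin{lemma}\label{lem:variance}
Let $f$ be a positive concave probability density on a bounded open
interval $J$. Then $f(x)^2\Var(f)<2/9$ for every $x\in J$.
\end{lemma}
\begin{proof}
Let $q:(0,1)\to J$ be the inverse of the distribution function, so that
$q'=1/f(q)$. The function $g=f(q)^2$ is locally Lipschitz, and its right
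derivative $2f'_+(q)$ is nonincreasing. Hence $g$ is concave. Write
$x=q(\theta)$ with $0<\theta<1$, and let $M=f(x)$. Since $g>0$ and
$g(\theta)=M^2$,
\[
 g(r)\geq M^2\min\left\{\frac r\theta,\ \frac{1-r}{1-\theta}\right\},
 \qquad 0<r<1.
\]
Equivalently, $0<q'\leq(2/M)\,q_0'$, where
\[
 q_0(r)=\begin{cases}\sqrt{\theta r},&r\leq\theta,\\
 1-\sqrt{(1-\theta)(1-r)},&r\geq\theta.\end{cases}
\]
This is the quantile function of the triangular density on $(0,1)$ with
peak at $\theta$. It satisfies $\int_0^1q_0=(1+\theta)/3$ and
$\int_0^1q_0^2=(1+\theta+\theta^2)/6$. Therefore
\begin{align*}
 \Var(f)&=\frac12\int_0^1\!\!\int_0^1\bigl(q(r)-q(\rho)\bigr)^2\dd r\dd\rho
 \leq\frac{2}{M^2}\int_0^1\!\!\int_0^1
 \bigl(q_0(r)-q_0(\rho)\bigr)^2\dd r\dd\rho\\
 &=\frac4{M^2}\cdot\frac{1-\theta(1-\theta)}{18}<\frac2{9M^2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:lower}]
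For $(x,y)\in\Omega$, let $\ell_1(x)$ and $\ell_2(y)$ be the lengths of
the vertical and horizontal chords of $\Omega$ through $(x,y)$. Both
functions are concave because $\Omega$ is convex. The coordinates of a
uniformly distributed point of $\Omega$ have densities $\ell_1/A$ and
$\ell_2/A$, and their variances satisfy $\sigma_1^2+\sigma_2^2=I/A$.
By Lemma~\ref{lem:variance}, at every point of $\Omega$,
\begin{equation}\label{eq:chords}
 \frac1{\ell_1(x)^2}+\frac1{\ell_2(y)^2}
 >\frac{9(\sigma_1^2+\sigma_2^2)}{2A^2}=\frac{9I}{2A^3}.
\end{equation}
Wirtinger's inequality states that
$\int_0^\ell w'^2\geq\pi^2\ell^{-2}\int_0^\ell w^2$ when
$w(0)=w(\ell)=0$. Applied on every vertical and every horizontal chord,
it gives
\[
 \int_\Omega\bigl(u_y^2+u_x^2\bigr)
 \geq\pi^2\int_\Omega
 \left(\frac1{\ell_1(x)^2}+\frac1{\ell_2(y)^2}\right)u^2
\]
for $u\in C_c^\infty(\Omega)$, and then for $u\in H_0^1(\Omega)$ by
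Fatou's lemma. Take $u$ to be a first eigenfunction with
$\int_\Omega u^2=1$. By \eqref{eq:chords},
$\lambda_1>9\pi^2I/(2A^3)$.
\end{proof}

\subsection{Sharpness of the constant}

As in \cite{Ji}, an inscribed rectangle identifies the limit for thin
triangles. A full asymptotic analysis is in \cite{Freitas}.

\begin{proof}[End of the proof of Theorem~\ref{thm:lower}]
Every acute isosceles triangle is similar to
$T_\varepsilon=\{0<x<1,\ |y|<\varepsilon x\}$ for some
$\varepsilon\in(0,1)$, and its apex angle is $2\arctan\varepsilon$.
Here $A=\varepsilon$ and $I/A\geq\sigma_1^2=1/18$. For $0<\delta<1$,
the triangle contains a rectangle with sides $\delta$ and
$2\varepsilon(1-\delta)$. Domain monotonicity and the inequality just
proved give
\[
 \frac92\pi^2<Q(T_\varepsilon)
 \leq18\pi^2\left(\frac{\varepsilon^2}{\delta^2}
 +\frac1{4(1-\delta)^2}\right).
\]
With $\delta=\sqrt\varepsilon$, the right side tends to $\frac92\pi^2$
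as $\varepsilon\to0$.
\end{proof}

\section{Open problem}

Theorem~\ref{thm:main} places the supremum of $Q$ above $12\pi^2$, but
the argument does not locate it. The following question from \cite{Ji}
is therefore left open here.

\begin{openproblem}
What is $\sup_{\Omega\in\mathcal C}Q(\Omega)$, and which domains, if
any, realize it?
\end{openproblem}

\end{document}
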